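# Sharp homogenization rates on arbitrary closed Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faraco, Guijarro, Kurylev and Ruiz proved a qualitative homogenization theorem on parallelizable manifolds. Their coefficients are $\varepsilon$-periodic on Voronoi cells of size $h$ and are blended across layers of width $\delta$. We remove parallelizability, symmetry and the restriction $h\ll\sqrt\varepsilon$, and we prove error estimates in operator norm. If the homogenized tensor is $C^{1,1}$, the error is $O(h^2+(\varepsilon+\delta)/h)$ for every net, and this bound is sharp. The best choice, $h=\varepsilon^{1/3}$, gives the rate $\varepsilon^{2/3}$. We also realize smooth microstructures using dislocations in place of grain boundaries. This gives the rate $\varepsilon\log(1/\varepsilon)$ with no integrability condition on the frame.

## 1. Introduction

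### 1.1 Setting

Let $(M,g)$ be a smooth closed connected manifold of dimension $n\ge2$, and let $\Omega\subset M$ be a domain with smooth boundary. A measurable field of endomorphisms $a$ is *$K$-elliptic* if $|a|\le K$ and $\langle a\xi,\xi\rangle\ge K^{-1}|\xi|^2$. Symmetry is not assumed.

We write $R_af\in H^1_0(\Omega)$ for the solution of $-\operatorname{div}(a\nabla u)=f$. We allow $\Omega=M$, in which case data and solutions have mean zero. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$, and $\|\cdot\|$ also denotes the operator norm on that space.

A *microstructure* assigns to each $p\in M$:

- a full lattice $\Gamma_p\subset T_pM$ having a basis of vectors of length at most $L$;
- a $\Gamma_p$-periodic, $K$-elliptic map $A_p:T_pM\to\operatorname{End}(T_pM)$.

Write $\operatorname{av}$ for the mean of a periodic function. The homogenized tensor is given by the cell formula
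$$
A^*(p)\xi=\operatorname{av}\big(A_p(\xi+D\chi_\xi)\big),\qquad \operatorname{div}\big(A_p(\xi+D\chi_\xi)\big)=0\ \text{ on }T_pM/\Gamma_p .
$$
It is $K^3$-elliptic. We assume that $A^*$ is measurable and put $R_*=R_{A^*}$. The lattices may degenerate, and no continuity in $p$ is assumed.

Fix $\Lambda\ge1$. An *$h$-net* is an $h$-separated set $P\subset M$ with $d(x,P)\le\Lambda h$ for all $x$. Maximal $h$-separated sets are examples. Let $D_p$ be the Voronoi cell of $p\in P$, and let $S$ be the set of points lying in more than one cell.

**Definition.** A *grain medium* with parameters $\varepsilon,h>0$ and $\delta,\eta\ge0$ is a $2K$-elliptic field $a$ such that, in normal coordinates at each point $p$ of an $h$-net,
$$
|a(x)-A_p(x/\varepsilon)|\le\eta\qquad\text{for a.e. }x\in D_p\text{ with }d(x,S)>\delta .
$$
Throughout, $\kappa=(\varepsilon+\delta)/h$.

The basic example, with $\eta=0$ and $h$ small, is
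$$
A^\varepsilon=\sum_{p\in P}\psi_p\,(\exp_p)_*\big[A_p(\cdot/\varepsilon)\big].\tag{1}
$$
Here $(\psi_p)$ is a partition of unity, and $\psi_p$ is supported within distance $\delta$ of $D_p$.

### 1.2 Previous results

Faraco, Guijarro, Kurylev and Ruiz [3, Theorem 1.2] assume that $M$ is parallelizable, that the lattices come from a smooth global frame, and that $A_p$ is symmetric and continuous in $p$ with values in $L^2$. They take
$$
h=\varepsilon^\beta,\qquad\delta\asymp\varepsilon^\alpha,\qquad \tfrac12<\beta<\alpha<1 .\tag{2}
$$
They prove that $R_af\rightharpoonup R_*f$ in $H_0^1(\Omega)$, where $a$ is the symmetric part of (1) or of a variant $\bar A^\varepsilon$ defined through frame components. These are grain media with $\eta=O(h^2)$ and $\eta=O(h)$ respectively. Among the problems they leave open are the extension to arbitrary manifolds, by letting the frame degenerate, and quantitative estimates.

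Qualitative results for varying lattices in $\mathbb R^n$ go back to Briane [1]; see also Ptashnyk [11]. Coefficients that are periodic in charts of a manifold are treated in [2, 6]. For a fixed lattice in $\mathbb R^n$ the sharp $L^2$ rate is $\varepsilon$; see [5, 13, 14, 16]. Rates in the presence of a fixed interface are proved in [8, 17], and Senik [12] gives operator estimates for piecewise locally periodic coefficients. To our knowledge, no rate was known for the media (1), in which the number of grains tends to infinity.

### 1.3 New results

Let $\Pi_{p\to x}$ denote parallel transport along the shortest geodesic, and set
$$
\operatorname{osc}_P(x)=\max\big\{|\Pi_{p\to x}A^*(p)-A^*(x)|:\ p\in P,\ d(p,x)\le2\Lambda h\big\}.
$$
For $s=1$ and $s=2$, the class $C^s$ means $C^{0,1}$ and $C^{1,1}$.

**Theorem A.** *There are $h_0>0$, $q<\infty$ and $C$, depending only on $M,g,\Omega,K,L,\Lambda$, such that every grain medium with $h\le h_0$ satisfies*
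$$
\|R_a-R_*\|\le C\big(\kappa+\eta+h^2+\|\operatorname{osc}_P\|_{L^q(\Omega)}\big).\tag{3}
$$
*If $A^*\in C^s$ with $0<s\le2$, then*
$$
\|R_a-R_*\|\le C'\Big(\frac{\varepsilon+\delta}{h}+\eta+h^s\Big),\tag{4}
$$
*where $C'$ depends also on $s$ and $\|A^*\|_{C^s}$.*

The next statement contains the theorem of [3] and answers the question about degenerate frames.

**Corollary B.** *Suppose that $A^*$ is continuous at almost every point and that $h,\kappa,\eta\to0$. Then $\|R_a-R_*\|\to0$, and $R_af\rightharpoonup R_*f$ in $H^1_0(\Omega)$ for every $f\in H^{-1}(\Omega)$.*

*The hypothesis on $A^*$ holds if, outside a closed null set, the lattices come from a bounded continuous frame and the frame components of $A_p$ are continuous in $p$ with values in $L^2(\mathbb T^n)$. Every closed manifold carries such a frame.*

Estimate (4) asks for regularity of $A^*$ only. The homogenized matrix depends analytically on the coefficient in $L^\infty(\mathbb T^n)$, by a Neumann series. So $A^*\in C^s$ if the frame is smooth and $A_p$ is $C^s$ in $p$ with values in $L^\infty$.

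Discontinuous frames can also give a smooth $A^*$. On any manifold, take arbitrary orthonormal frames and a smooth scalar conductivity on $M\times\mathbb T^n$ that is invariant under the symmetries of the cube. Then $A^*$ is a smooth multiple of the identity.

**Theorem C (sharpness).** *Let $M=(\mathbb R/3\mathbb Z)\times\mathbb T^{n-1}$ be flat and $\Omega=(0,1)\times\mathbb T^{n-1}$. There are two smooth scalar microstructures $A^\pm$, with lattice $\mathbb Z^n$ and the same smooth $A^*$, and a smooth $f$, with the following property.*

*Given $C_0$, there is $c>0$ such that, whenever $h\le c$ and $\kappa\le c$, some $h$-net with $\Lambda=\sqrt n$ satisfies*
$$
\max_\pm\big|(f,R_{a^\pm}f-R_*f)\big|\ge c\,(\kappa+h^2).
$$
*Here $a^\pm$ is given by (1), for any admissible partition of unity with $|\nabla\psi_p|\le C_0/\delta$. If $\delta=0$, the $\psi_p$ are the indicators of the cells. For $n\le3$ the net is maximal $h$-separated.*

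Theorems A and C have two consequences.

- In the range (2), with $A^*$ Lipschitz, both media of [3] converge at rate $\varepsilon^{\alpha-\beta}$. This exponent is sharp, and it is always below $1/2$.
- If $A^*\in C^{1,1}$, the medium (1) with $h=\varepsilon^{1/3}$ and $\delta\le\varepsilon$ converges at rate $\varepsilon^{2/3}$. No choice of $h$ and $\delta$ with $h,\kappa\to0$ does better uniformly over nets.

The term $h^2$ may be surprising, since freezing the slow variable changes the coefficient by $O(h)$ and the net is not centroidal. The gain comes from the fact that the displacement from the nearest net point is the gradient of a Lipschitz function of size $O(h^2)$.

To go beyond $\varepsilon^{2/3}$ we change the construction. Call a microstructure *piecewise smooth* if there is a smooth triangulation of $M$ such that, on each open $n$-simplex $O$,
$$
\Gamma_x=\theta_x^{-1}\mathbb Z^n,\qquad A_x(v)=\mathcal A(x,\theta_xv).
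$$
Here $\theta_x:T_xM\to\mathbb R^n$ is a smooth coframe near $\bar O$, and $\mathcal A(x,y)\in\operatorname{End}(T_xM)$ is smooth for $x$ near $\bar O$ and $y\in\mathbb T^n$.

**Theorem D.** *Let the microstructure be piecewise smooth, and suppose $A^*$ agrees a.e. with a Lipschitz field. For $0<\varepsilon<1/2$ there is an explicit map $\Phi_\varepsilon:M\to\mathbb T^n$, smooth in each open $n$-simplex outside finitely many submanifolds of codimension two, such that*
$$
\int_M|\varepsilon\,d\Phi_\varepsilon-\theta|\le C\sqrt\varepsilon ,
$$
*where the differential is taken pointwise. The coefficient $a_\varepsilon(x)=\mathcal A(x,\Phi_\varepsilon(x))$ satisfies*
$$
\|R_{a_\varepsilon}-R_*\|\le C\,\varepsilon\log(1/\varepsilon).
$$
*The constant $C$ is independent of $\varepsilon$.*

The hypotheses hold for every smooth tensor in the setting of [3]. The map $\Phi_\varepsilon$ plays the role of $x/\varepsilon$. Singularities are unavoidable where $d\theta\ne0$, since an $L^1$ limit of closed forms is closed. The rate matches the flat periodic one up to the logarithm; we do not claim that the logarithm is necessary.

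## 2. Preliminaries

We use flux correctors [7], smoothing at scale $\varepsilon$ [13, 16], and duality [5, 14]. Put $B_a(u,w)=(a\nabla u,\nabla w)$, and let $a^T$ be the $g$-adjoint of $a$. In a chart, $D$ is the Euclidean gradient and $\hat a$ is the matrix defined by
$$
\langle a\nabla u,\nabla w\rangle\,d\mathrm{vol}=\hat aDu\cdot Dw\,dx .
$$
Repeated indices are summed.

### Elliptic estimates

By Meyers' theorem [10], there is $r>2$, depending only on the geometry and the ellipticity constant, such that $\|\nabla R_bf\|_{L^r}\le C\|f\|$ for all elliptic $b$. Put $q=r/(r-2)$. The identity
$$
(\tilde f,R_af-R_bf)=B_{b-a}(R_af,R_{b^T}\tilde f)
$$
and Hölder's inequality give
$$
\|R_a-R_b\|\le C\|a-b\|_{L^q(\Omega)} .\tag{5}
$$

If $b$ is Lipschitz, then $R_b$ maps $L^2$ boundedly into $H^2$ [4, §§8.3–8.4]. Apply the local interior and boundary estimates on balls of radius comparable to $h$, rescaled to unit size, and sum over a cover of bounded overlap. This gives
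$$
|\nabla b|\le C_1/h\quad\Longrightarrow\quad\|\nabla R_bf\|+h\|\nabla^2R_bf\|\le C\|f\| .\tag{6}
$$

### Correctors

Use orthonormal coordinates on $T_pM$, and let $\chi_k=\chi_{e_k}$ have mean zero. The field $A_p(e_k+D\chi_k)-A^*(p)e_k$ is divergence free with mean zero. Write it as $\Delta V_k$ with $V_k$ periodic. Then $\operatorname{div}V_k=0$.

Put $(\sigma_k)_{il}=\partial_l(V_k)_i-\partial_i(V_k)_l$. This skew matrix is in $H^1_{\rm loc}$. With the convention $(\operatorname{div}\sigma)_i=\partial_l\sigma_{il}$, it satisfies
$$
A_p(e_k+D\chi_k)=A^*(p)e_k+\operatorname{div}\sigma_k .\tag{7}
$$

A nonzero vector of the dual lattice has a nonzero integer pairing with some basis vector, so its length is at least $1/L$. The energy estimate and Fourier series therefore bound the mean squares of $D\chi_k$, $\chi_k$ and $\sigma_k$. Each unit ball is covered by period cells contained in a ball of radius $1+nL$. Hence
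$$
\sup_y\int_{B_1(y)}\big(|\chi_k|^2+|D\chi_k|^2+|\sigma_k|^2\big)\le C(n,K,L).\tag{8}
$$
This bound is uniform as the lattice degenerates. The same statements hold for $A_p^T$, whose homogenized tensor is $A^*(p)^T$.

### Two identities

**Lemma 1.** *In a chart, let $U=(U_k)$ have compact support. Suppose that near this support*
$$
\hat a(e_k+D\chi_k^\varepsilon)=\hat a_0e_k+\operatorname{div}\sigma_k^\varepsilon+r_k ,
$$
*with $\sigma^\varepsilon_k$ skew. Assume that $U$ is Lipschitz and $\chi^\varepsilon_k,\sigma^\varepsilon_k\in H^1_{\rm loc}$, or that $U\in H^1$ and $\chi^\varepsilon_k,\sigma^\varepsilon_k$ are smooth. Put $z=\chi^\varepsilon_kU_k$ and*
$$
\hat F=(\hat a-\hat a_0)(Du-U)+U_kr_k+(\chi^\varepsilon_k\hat a-\sigma^\varepsilon_k)DU_k .\tag{9}
$$
*Then $\int\hat aD(u+z)\cdot Dw\,dx=\int(\hat a_0Du+\hat F)\cdot Dw\,dx$ for all $u,w\in H^1$.*

*Proof.* The product rule gives
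$$
\hat aD(u+z)=\hat a_0Du+\hat F+\operatorname{div}(U_k\sigma^\varepsilon_k).
$$
The matrix $U_k\sigma^\varepsilon_k$ is skew, compactly supported and in $H^1$. Its divergence is therefore orthogonal to gradients. ∎

We write $F=\hat F/\sqrt{\det g}$ for the corresponding vector field on $M$.

**Lemma 2.** *Let $a,b$ be elliptic, let $a_0$ be bounded, and put $m=b-a_0$. Let $u=R_bf$ and $v=R_{b^T}\tilde f$, with $\|f\|=\|\tilde f\|=1$. Suppose $z,\tilde z\in H_0^1(\Omega)$ and $F,\tilde F\in L^2$ satisfy, for all $w\in H_0^1(\Omega)$,*
$$
B_a(u+z,w)=B_{a_0}(u,w)+(F,\nabla w),\qquad B_a(w,v+\tilde z)=B_{a_0}(w,v)+(\tilde F,\nabla w).
$$
*Then*
$$
\begin{aligned}
|(\tilde f,R_af-u)|\le{}&|B_m(u,v)|+|B_m(u,\tilde z)|+|(F,\nabla(v+\tilde z))|+\|z\|\\
&+C\|m\nabla u-F\|\,\|m^T\nabla v-\tilde F\| .
\end{aligned}\tag{10}
$$

*Proof.* Let $e=R_af-u-z$. Then $B_a(e,w)=(m\nabla u-F,\nabla w)$ for all $w$, so $\|\nabla e\|\le C\|m\nabla u-F\|$. Moreover,
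$$
(\tilde f,e)=B_b(e,v)=B_a(e,v+\tilde z)+(m^T\nabla v-\tilde F,\nabla e).
$$
Now use the first identity with $w=v+\tilde z$. ∎

## 3. The error from grain boundaries

Let $\Sigma_t=\{x\in\Omega:d(x,S\cup\partial\Omega)\le t\}$. From now on $h\le h_0$, with $h_0$ small.

**Lemma 3.** *For $0<t\le h$ and $W\in W^{1,1}(\Omega)$,*
$$
\int_{\Sigma_t}|W|\le Ct\int_\Omega\big(h^{-1}|W|+|\nabla W|\big).
$$

*Proof.* Extend $W$ to $M$ by reflection and a cutoff. This operation is bounded in both $L^1$ and $W^{1,1}$. On a segment $I$ of length comparable to $h$,
$$
\sup_I|W|\le C\int_I\big(h^{-1}|W|+|W'|\big).\tag{11}
$$
Applying (11) on segments normal to $\partial\Omega$ handles the points within distance $t$ of $\partial\Omega$.

Now suppose $D_p\cap D_{p'}\neq\emptyset$ with $p\ne p'$, so that $h\le d(p,p')\le2\Lambda h$. Use normal coordinates at $p$. The $t$-neighbourhood of $D_p\cap D_{p'}$ lies in a cube $Q$ of side $Ch$, centred at $0$, with one edge parallel to $p'$. On that neighbourhood the function
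$$
G=d(\cdot,p')^2-d(\cdot,p)^2
$$
satisfies $|G|\le Cht$.

The function $d(x,y)^2$ is smooth near the diagonal, and its quadratic Taylor polynomial at $(0,0)$ is $|x-y|^2$. Hence $DG=-2p'+O(h^2)$ on $Q$. So $G$ decreases at rate at least $h$ along each segment of $Q$ in the direction of $p'$. The neighbourhood therefore meets each such segment in a set of length at most $Ct$.

Apply (11) and integrate over the segments. The cubes have bounded overlap because $P$ is $h$-separated, so we can sum over pairs $p,p'$. ∎

In particular $S$ is a null set.

In normal coordinates on $D_p$, both the metric and $\Pi_{p\to x}$ equal $I+O(h^2)$. We may therefore change $a$ by $O(\eta+h^2)$ in $L^\infty$, keeping it elliptic, so that
$$
\hat a(x)=A_p(x/\varepsilon)\qquad\text{for }x\in D_p,\ d(x,S)>\delta .\tag{12}
$$
By (5) this changes $R_a$ by $O(\eta+h^2)$, so it suffices to prove Theorem A under (12). Define $a_0$ by $\hat a_0=A^*(p)$ on $D_p$. Then
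$$
a_0(x)=\Pi_{p\to x}A^*(p)+O(h^2)\qquad\text{on }D_p .\tag{13}
$$

**Proposition 4.** *Assume (12). Let $b$ be elliptic with $|\nabla b|\le C_1/h$, and let $m,u,v$ be as in Lemma 2. Then*
$$
|(\tilde f,R_af-u)|\le|B_m(u,v)|+C\big(\kappa+\|m\nabla u\|^2+\|m^T\nabla v\|^2\big).
$$

*Proof.* Put $\ell=\varepsilon+\delta$. We may assume $6\ell\le h$, since otherwise the energy estimate gives the claim. By (6), and by Lemma 3 with $W=|\nabla u|^2$,
$$
\|\nabla u\|_{L^2(\Sigma_{6\ell})}\le C\sqrt\kappa,\qquad\varepsilon\|u\|_{H^2}\le C\kappa .\tag{14}
$$
The same bounds hold for $v$.

Choose a Lipschitz cutoff $0\le\zeta\le1$ that vanishes on $\Sigma_{3\ell}$, equals $1$ on $\Omega\setminus\Sigma_{4\ell}$, and has $|\nabla\zeta|\le1/\ell$. In the normal coordinates of each cell, let $J$ be convolution with a standard mollifier supported in $B_\varepsilon$.

Let $X\subset D_p\cap\operatorname{supp}\zeta$. Its Euclidean $\varepsilon$-neighbourhood $X_\varepsilon$ lies in $D_p\cap\Omega$. If $G$ is any of $\chi_k,D\chi_k,\sigma_k$, then
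$$
\|G(\cdot/\varepsilon)Jw\|_{L^2(X)}\le C\|w\|_{L^2(X_\varepsilon)},\qquad\|w-Jw\|_{L^2(X)}\le C\varepsilon\|Dw\|_{L^2(X_\varepsilon)} .\tag{15}
$$
The first bound follows from $|Jw(x)|^2\le C\varepsilon^{-n}\int_{B_\varepsilon(x)}|w|^2$, Fubini's theorem and (8). The second is the usual mollifier estimate.

In each cell apply Lemma 1 with
$$
\chi^\varepsilon_k=\varepsilon\chi_k(\cdot/\varepsilon),\qquad\sigma^\varepsilon_k=\varepsilon\sigma_k(\cdot/\varepsilon),\qquad U=\zeta\,JDu .
$$
Here $r_k=0$, by (7) and (12). Summing over cells gives $z$ and $F$ as in Lemma 2. The same construction for $a^T$ and $v$ gives $\tilde z$ and $\tilde F$.

Formula (9) splits as $\hat F=\hat F_1+\hat F_2$, where
$$
\begin{aligned}
\hat F_1&=(1-\zeta)(\hat a-\hat a_0)Du+J(\partial_ku)\,(\chi^\varepsilon_k\hat a-\sigma^\varepsilon_k)D\zeta,\\
\hat F_2&=\zeta(\hat a-\hat a_0)(Du-JDu)+\zeta(\chi^\varepsilon_k\hat a-\sigma^\varepsilon_k)J(D\partial_ku).
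\end{aligned}
$$
The field $F_1$ vanishes outside $\Sigma_{4\ell}$, and $\varepsilon|D\zeta|\le C$. Sum the squares of (15) over the cells and use (14). This gives
$$
\|F_1\|\le C\sqrt\kappa,\qquad\|F_2\|\le C\kappa .
$$
The same estimates, applied to $z$ and to
$$
Dz=\zeta J(\partial_ku)D\chi^\varepsilon_k+\chi^\varepsilon_kJ(\partial_ku)D\zeta+\zeta\chi^\varepsilon_kJ(D\partial_ku),
$$
give
$$
\|z\|\le C\varepsilon,\qquad\|\nabla z\|\le C,\qquad\|\nabla z\|_{L^2(\Sigma_{4\ell})}\le C\sqrt\kappa .
$$
All these bounds also hold for $\tilde F$ and $\tilde z$. Therefore
$$
|(F,\nabla(v+\tilde z))|\le\|F_1\|\,\|\nabla(v+\tilde z)\|_{L^2(\Sigma_{4\ell})}+\|F_2\|\,\|\nabla(v+\tilde z)\|\le C\kappa .
$$

Inside each cell $|\nabla m|\le C/h$, and $\tilde z$ vanishes near $S\cup\partial\Omega$. Integrating by parts cell by cell, we get
$$
|B_m(u,\tilde z)|\le C\big(h^{-1}\|\nabla u\|+\|\nabla^2u\|\big)\|\tilde z\|\le C\kappa .
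$$
Insert these bounds in (10) and apply Young's inequality to the last term. ∎

## 4. Proof of Theorem A and Corollary B

**Proof of (3).** Choose a partition of unity $(\varphi_p)_{p\in P}$, with $\varphi_p$ supported in $B(p,2\Lambda h)$ and $|\nabla\varphi_p|\le C/h$. Put
$$
b(x)=\sum_p\varphi_p(x)\,\Pi_{p\to x}A^*(p).
$$
Then $b$ is elliptic, $|\nabla b|\le C/h$, and $|b-A^*|\le\operatorname{osc}_P$. By (13), $|m|\le2\operatorname{osc}_P+Ch^2$.

Since $m$ is bounded, Proposition 4 and Meyers' estimate give
$$
|(\tilde f,R_af-R_bf)|\le C\kappa+C\int_\Omega|m|\big(|\nabla u|^2+|\nabla v|^2\big)\le C\big(\kappa+\|m\|_{L^q}\big).
$$
By (5), $\|R_b-R_*\|\le C\|\operatorname{osc}_P\|_{L^q}$. This proves (3).

**Proof of (4).** For $s\le1$ we have $\operatorname{osc}_P\le Ch^s$, so (3) applies.

Let $1<s\le2$ and take $b=A^*$. Then $u$ and $v$ are bounded in $H^2$, and $|m|\le Ch$. By Proposition 4 it remains to prove that $|B_m(u,v)|\le Ch^s$.

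Consider
$$
\phi(x)=\tfrac12\,d(x,P)^2 .
$$
This function is Lipschitz on all of $M$ and satisfies $0\le\phi\le\Lambda^2h^2$. On $D_p\setminus S$ we have $\nabla\phi(x)=-\exp_x^{-1}p$. Taylor's formula along the geodesic from $x$ to $p$, together with (13), gives
$$
m=\nabla_{\nabla\phi}A^*+O(h^s)\qquad\text{a.e.}
$$
Mollify $\nabla A^*$ at scale $h$ in a fixed finite atlas. The resulting tensor $T$ satisfies
$$
|T|\le C,\qquad|T-\nabla A^*|\le Ch^{s-1},\qquad|\nabla T|\le Ch^{s-2}.
$$
Define a vector field $Y$ by $\langle Y,\xi\rangle=\langle T(\xi)\nabla u,\nabla v\rangle$. Then $\|Y\|_{W^{1,1}(\Omega)}\le Ch^{s-2}$. Since $|\nabla\phi|\le\Lambda h$,
$$
B_m(u,v)=\int_\Omega\langle Y,\nabla\phi\rangle+O(h^s)=\int_{\partial\Omega}\phi\,\langle Y,\mathbf n\rangle-\int_\Omega\phi\operatorname{div}Y+O(h^s).
$$
There are no terms on $S$, because $\phi$ is globally Lipschitz. By the trace theorem, the last two integrals are bounded by $Ch^2\|Y\|_{W^{1,1}}\le Ch^s$. ∎

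**Proof of Corollary B.** The functions $\operatorname{osc}_P$ are uniformly bounded and tend to zero at each continuity point of $A^*$. So (3) and dominated convergence give $\|R_a-R_*\|\to0$. The operators $R_a:H^{-1}\to H^1_0$ are uniformly bounded, and $L^2$ is dense in $H^{-1}$. Weak convergence follows.

For the second statement, write the cell problems in frame coordinates, on the fixed torus $\mathbb T^n$. Let $p\to p_0$, with $p_0$ outside the exceptional set. The coefficients $\hat A_p$ converge to $\hat A_{p_0}$ boundedly and in measure. Hence
$$
(\hat A_p-\hat A_{p_0})(e_k+D\chi_{k,p_0})\to0\quad\text{in }L^2(\mathbb T^n).
$$
The energy estimate gives $D\chi_{k,p}\to D\chi_{k,p_0}$ in $L^2$, and so $A^*(p)\to A^*(p_0)$. On the exceptional set the microstructure may be chosen freely, for example $A_p=I$.

Finally, on any closed manifold one can take a smooth orthonormal frame on each open $n$-simplex of a triangulation. ∎

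For any piecewise smooth microstructure, $\operatorname{osc}_P\le Ch$ outside a set of measure $O(h)$. So (3) gives the algebraic bound $C(\kappa+\eta+h^{1/q})$, even when $A^*$ is discontinuous.

## 5. Proof of Theorem C

**The example.** Choose a smooth $\rho:\mathbb R/3\mathbb Z\to[2,3]$ with $\rho''=-1$ near $[0,1]$. Put
$$
A_p^\pm(v)=\big(\rho(p_1)\pm\cos2\pi v_1\big)^{-1}I .
$$
Both laminates have the same diagonal homogenized tensor. Its first entry is $1/\rho$, and its other entries are $(\rho^2-1)^{-1/2}$.

Fix $\varphi\in C_c^\infty(0,1)$ with $\int\varphi\rho=0$ and $\int\varphi^2=1$. Put $f=-\varphi'(x_1)$ and $W=\varphi(x_1)^2$. Then $R_*f$ depends only on $x_1$ and has derivative $\varphi\rho$. Hence $(f,R_*f)=\int W\rho$.

For any scalar elliptic $a$, the solution $w=R_af$ satisfies $(f,w)=\int a|\nabla w|^2=\int\varphi\,\partial_1w$. Cauchy–Schwarz gives $(f,w)\le\int W/a$. Therefore
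$$
(f,R_*f-R_af)\ge\int_\Omega W\,(\rho-1/a).\tag{16}
$$

**The net.** Choose $\gamma\in[h,h+2\varepsilon]$ with $\gamma/\varepsilon\in\frac12+2\mathbb Z$. Let $P$ be a product of finite subsets of the $n$ circles, with all gaps in $[h,1.1h]$. Near $[0,1]$, let the first factor consist of the points $t_j=j\gamma$. This is possible when $h$ and $\kappa$ are small. The covering radius is at most $0.55\sqrt n\,h$, which is less than $h$ for $n\le3$.

Put
$$
\Psi_j=\sum_{p:\,p_1=t_j}\psi_p,\qquad\rho_j^\pm(x)=\rho(t_j)\pm\cos\frac{2\pi(x_1-t_j)}{\varepsilon}.
$$
Then $a^\pm=\sum_j\Psi_j/\rho_j^\pm$ on $\Omega$. The function $\Psi_j$ is the indicator of the slab $|x_1-t_j|<\gamma/2$, except in the layers within distance $\delta$ of the slab boundaries. These layers have total volume $O(\delta/h)$.

We have $1/a^\pm=\sum_j\Psi_j\rho^\pm_j-Q^\pm$, where $Q^\pm=0$ outside the layers. In the layer between slabs $j$ and $j+1$ we have $\Psi_j+\Psi_{j+1}=1$, and
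$$
Q^\pm=\frac{\Psi_j\Psi_{j+1}(\rho^\pm_j-\rho^\pm_{j+1})^2}{\Psi_{j+1}\rho^\pm_j+\Psi_j\rho^\pm_{j+1}}\ge0 .
$$
Thus the right side of (16) equals $I_1\mp I_2+I_3^\pm$, where
$$
I_1=\int W\Big(\rho-\sum_j\Psi_j\rho(t_j)\Big),\quad I_2=\int W\sum_j\Psi_j\cos\frac{2\pi(x_1-t_j)}\varepsilon,\quad I_3^\pm=\int WQ^\pm .
$$

**The terms $I_1$ and $I_2$.** Replacing each $\Psi_j$ by the indicator of its slab changes $I_1$ by $O(\delta)$ and $I_2$ by $O(\delta/h)$. Taylor expansion on each slab gives
$$
I_1=\frac{\gamma^2}{12}\int_0^1\big(W'\rho'+\tfrac12W\rho''\big)+O(h^3+\delta)=\frac{\gamma^2}{24}+O(h^3+\delta).
$$
Integration by parts on each slab, using $\sin(\pi\gamma/\varepsilon)=1$, gives
$$
I_2=\frac{\varepsilon}{\pi\gamma}+O(\varepsilon+\delta/h).
$$
So there is a fixed $\lambda>0$ such that $|I_2|\ge c\kappa$ whenever $\delta\le\lambda\varepsilon$ and $h$ is small.

**The term $I_3^\pm$.** Suppose instead that $\delta>\lambda\varepsilon$. At $x_1=t_j+\gamma/2+t$, the choice of $\gamma$ gives
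$$
(\rho_j^\pm-\rho_{j+1}^\pm)^2=4\sin^2(2\pi t/\varepsilon)+O(h).
$$
Along each line in the direction $e_1$, the function $\Psi_{j+1}$ passes from $0$ to $1$ with slope at most $C/\delta$. It therefore lies in $[\frac14,\frac34]$ on an interval of length at least $c\delta\ge c\lambda\varepsilon$. The mean of $\sin^2(2\pi t/\varepsilon)$ over such an interval is bounded below by a positive constant. Summing over the layers gives, for small $h$ and both signs, $I_3^\pm\ge c\delta/h\ge c'\kappa$.

**Conclusion.** Choose the sign for which $\mp I_2=|I_2|$. In both cases the right side of (16) is at least
$$
c(h^2+\kappa)-C(h^3+\delta).
$$
Since $h^3+\delta\le h(h^2+\kappa)$, the theorem follows for small $h$. ∎

## 6. Proof of Theorem D

Phase singularities are used in computer graphics to fit stripe patterns to direction fields [9, 15]. We place them on explicit lattices of spacing
$$
\tau=\sqrt\varepsilon ,
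$$
chosen so that the distortion they cause has mean zero.

### Step 1. A planar vortex lattice

Let $\psi\in C_c^\infty(-1,1)$ be even and nonincreasing on $[0,1]$. Assume that $\psi(s)+\psi(s-1)=1$ on $[0,1]$ and that $\psi'(1/2)<0$. Its Zak transform is
$$
G(s,t)=\sum_{k\in\mathbb Z}\psi(s-k)e^{2\pi ikt}.
$$
It satisfies
$$
G(s,t+1)=G(s,t),\qquad G(s+1,t)=e^{2\pi it}G(s,t),\qquad G(-s,-t)=G(s,t).
$$
For $0\le s\le1$ we have $G=\psi(s)+(1-\psi(s))e^{2\pi it}$. So the zero set of $G$ is $Z=(\frac12,\frac12)+\mathbb Z^2$. The zeros are nondegenerate, since $\partial_sG=2\psi'(\frac12)$ and $\partial_tG=-\pi i$ at $(\frac12,\frac12)$.

Define $\Theta=\frac1{2\pi}\arg G:\mathbb R^2\setminus Z\to\mathbb R/\mathbb Z$, and write
$$
d\Theta=s\,dt+\mathcal E_1\,ds+\mathcal E_2\,dt .
$$
The three symmetries of $G$ show that $\mathcal E=(\mathcal E_1,\mathcal E_2)$ is $\mathbb Z^2$-periodic and odd. With $d_Z=\operatorname{dist}(\cdot,Z)$, nondegeneracy gives
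$$
|\mathcal E|\le C/d_Z,\qquad|D\mathcal E|\le C/d_Z^2 .\tag{17}
$$

### Step 2. The phase

Work on one simplex $O$, in a chart in which it is a Euclidean simplex. For each $k$ choose an index $k'\neq k$. For a large constant $\lambda$, write the components of $\theta$ as
$$
\theta^i=\sum_k\Big[(\theta^i_k+\lambda x_{k'})\,dx_k+(-\lambda x_{k'})\,dx_k\Big]=\sum_{\mu\in I_i}\pi_\mu^1\,d\pi^2_\mu .
$$
Here $I_i$ indexes the $2n$ terms, and in each term $\pi^2_\mu=x_k$. For large $\lambda$ we have $|\partial\pi^1_\mu/\partial x_{k'}|\ge1$ on a convex neighbourhood of $\bar O$. So $\pi_\mu=(\pi^1_\mu,\pi^2_\mu)$, together with the other $n-2$ coordinates, is a smooth coordinate system there.

Define $\Phi=\Phi_\varepsilon$ on $O$ by
$$
\Phi^i(x)=\sum_{\mu\in I_i}\Theta\big(\pi_\mu(x)/\tau\big).
$$
It is smooth outside the codimension-two sets $\pi_\mu^{-1}(\tau Z)$. Its values on these sets and on $\partial O$ are irrelevant. Since $\varepsilon=\tau^2$,
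$$
\varepsilon\,d\Phi=\theta+E,\qquad E^i=\tau\sum_{\mu\in I_i}\mathcal E(\pi_\mu/\tau)\cdot d\pi_\mu .\tag{18}
$$
The function $1/d_Z$ is periodic and locally integrable, so $\int_O|E|\le C\tau$. This is the first assertion of the theorem.

Define $E^\flat$ as in (18), with $\mathcal E$ replaced by $\mathcal E^\flat=\mathcal E\,1_{\{d_Z>\tau\}}$. Put
$$
\omega=\min\Big\{1,\ \max_\mu\frac{\tau}{d_Z(\pi_\mu/\tau)}\Big\}.
$$
From (17) and $d_Z\le1$ we obtain, a.e. on $O$,
$$
\varepsilon\le\omega^2,\qquad|E^\flat|\le C\omega,\qquad\varepsilon|D\omega|\le C\omega^2 .\tag{19}
$$
On the set $\{\omega<1\}$ we also have
$$
E=E^\flat,\qquad\varepsilon|DE|\le C\omega^2 .\tag{20}
$$

### Step 3. Two averaging estimates

Let $\mathcal C_t$ be the $t$-neighbourhood of $\partial O\cup\partial\Omega$. Integration along segments transverse to these fixed hypersurfaces gives
$$
\int_{\mathcal C_t}|W|\le Ct\,\|W\|_{W^{1,1}(M)} .\tag{21}
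$$
We claim that, for $W\in W^{1,1}(M)$,
$$
\int_{O\cap\Omega}\omega^2|W|\,dx+\Big|\int_{O\cap\Omega}E^\flat\,W\,dx\Big|\le C\varepsilon\log(1/\varepsilon)\,\|W\|_{W^{1,1}(M)} ,\tag{22}
$$
where the second integral is taken componentwise.

Let $H$ be bounded and $\mathbb Z^2$-periodic. Put $N(H)=\sup_t\int_0^1|H(s,t)|\,ds$ and $\bar H(t)=\int_0^1H(s,t)\,ds$. The functions
$$
Y_1=\int_0^s\big(H(s',t)-\bar H(t)\big)\,ds',\qquad Y_2=\int_0^t\big(\bar H(t')-\operatorname{av}H\big)\,dt'
$$
are periodic and bounded by $2N(H)$. They satisfy $\partial_sY_1+\partial_tY_2=H-\operatorname{av}H$.

Suppose first that $W$ has compact support in $O\cap\Omega$. Integration by parts in the coordinate system attached to $\pi_\mu$ gives
$$
\Big|\int_{O\cap\Omega}H(\pi_\mu/\tau)\,W\,dx\Big|\le C\big(|\operatorname{av}H|+\tau N(H)\big)\|W\|_{W^{1,1}} .
$$
For general $W$, multiply by a cutoff that is compactly supported in $O\cap\Omega$, equals $1$ on $(O\cap\Omega)\setminus\mathcal C_t$, and has gradient $O(1/t)$. By (21), this increases the $W^{1,1}$ norm by at most a fixed factor. Letting $t\to0$ extends the inequality to all $W$.

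We apply it twice.

- For $H=\min(1,\tau/d_Z)^2$ we have $\operatorname{av}H\le C\tau^2\log(1/\tau)$ and $N(H)\le C\tau$. Also $\omega^2\le\sum_\mu H(\pi_\mu/\tau)$. We test against $|W|$.
- For $H=\tau\mathcal E^\flat_j$ we have $\operatorname{av}H=0$ by oddness, and $N(H)\le C\tau\log(1/\tau)$. We test against $W$ times the smooth coefficients of $d\pi_\mu$.

Together these prove (22).

### Step 4. Correctors for the distorted lattice

For an invertible matrix $\xi$, consider the periodic coefficient $v\mapsto\hat{\mathcal A}(x,\xi v)$. Write its mean-zero correctors from Section 2 as $\chi_k(x,\xi,\xi v)$ and $\sigma_k(x,\xi,\xi v)$, and its homogenized matrix as $\mathcal B(x,\xi)$.

By elliptic regularity with parameters on $\mathbb T^n$, these objects are smooth in $(x,\xi,y)$. The cell problem is invariant under linear changes of coordinates, so $\mathcal B(x,\theta_x)=\widehat{A^*}(x)$.

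Put $a=a_\varepsilon$ and $b=A^*$. Define $a_0$ on $O$ by
$$
\hat a_0=\widehat{A^*}+\partial_\xi\mathcal B(x,\theta_x)[E^\flat].
$$
Then $m=b-a_0$ is linear in $E^\flat$ with smooth coefficients, and $|m|\le C\omega$.

Fix $\omega_0<1/2$ so small that, on $\mathcal G=\{\omega<2\omega_0\}$, the matrix $\xi(x)=\theta_x+E(x)$ stays in a fixed compact set of invertible matrices. On $\mathcal G$ put
$$
\chi_k^\varepsilon(x)=\varepsilon\chi_k\big(x,\xi(x),\Phi(x)\big),\qquad\sigma_k^\varepsilon(x)=\varepsilon\sigma_k\big(x,\xi(x),\Phi(x)\big).
$$
These functions are smooth and of size $O(\varepsilon)$.

Since $\varepsilon\,d\Phi=\xi$, the derivatives falling on the third argument reproduce (7) exactly, with homogenized matrix $\mathcal B(x,\xi(x))$. The other derivatives contribute $O(\varepsilon+\varepsilon|DE|)$, which is $O(\omega^2)$ by (19) and (20). Taylor's formula gives $\mathcal B(x,\xi(x))=\hat a_0+O(\omega^2)$. Hence, on $\mathcal G$,
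$$
\hat a(e_k+D\chi^\varepsilon_k)=\hat a_0e_k+\operatorname{div}\sigma_k^\varepsilon+r_k,\qquad|r_k|+\varepsilon|D\hat m|\le C\omega^2 .\tag{23}
$$
The same construction applies to $a^T$, with $\mathcal B^T$ and $a_0^T$.

### Step 5. Conclusion

Let $u,v$ be as in Lemma 2. They are bounded in $H^2(\Omega)$, because $A^*$ is Lipschitz. Extend them boundedly to $H^2(M)$.

On $O\cap\Omega$ let $\zeta$ be the product of two cutoffs:

- a function of $\omega$ that equals $1$ for $\omega\le\omega_0/2$ and $0$ for $\omega\ge\omega_0$;
- a function that vanishes on $\mathcal C_\varepsilon$, equals $1$ outside $\mathcal C_{2\varepsilon}$, and has gradient $O(1/\varepsilon)$.

Put $\nu=\omega^2+1_{\mathcal C_{2\varepsilon}}$. By (19), $|1-\zeta|+\varepsilon|D\zeta|\le C\nu$. Summing (21) and (22) over the finitely many simplices gives
$$
\int_\Omega\nu\,\big(|\nabla u|^2+|\nabla v|^2\big)+|B_m(u,v)|\le C\varepsilon\log(1/\varepsilon).\tag{24}
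$$
Here we used that products of first derivatives of $u$ and $v$ are bounded in $W^{1,1}$.

Apply Lemma 1 on each simplex with $U=\zeta Du$, and likewise for $a^T$ and $v$. By (9) and (23),
$$
|F|\le C\big(\nu|\nabla u|+\varepsilon|\nabla^2u|\big),\qquad|z|\le C\varepsilon|\nabla u|,\qquad|\nabla z|\le C\big(|\nabla u|+\varepsilon|\nabla^2u|\big).
$$
The same bounds hold for $\tilde F$ and $\tilde z$, with $v$ in place of $u$. Since $\nu\le2$ and $|m|^2\le C\nu$, estimate (24) gives
$$
\|m\nabla u-F\|^2+\|m^T\nabla v-\tilde F\|^2+|(F,\nabla(v+\tilde z))|+\|z\|\le C\varepsilon\log(1/\varepsilon).
$$

On each simplex, $\tilde z$ has compact support in $\mathcal G\cap\Omega$, where $m$ is smooth. Integration by parts, (23) and (24) give
$$
|B_m(u,\tilde z)|\le C\int_\Omega\big(\omega^2|\nabla u|+\varepsilon|\nabla^2u|\big)|\nabla v|\le C\varepsilon\log(1/\varepsilon).
$$
Every term on the right of (10) is now $O(\varepsilon\log(1/\varepsilon))$. Taking the supremum over $f$ and $\tilde f$ proves Theorem D. ∎

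## References

1. M. Briane, Homogenization of a non-periodic material, *J. Math. Pures Appl.* 73 (1994).
2. S. Dobberschütz, An application of periodic unfolding on manifolds, arXiv:1306.2218.
3. D. Faraco, L. Guijarro, Y. Kurylev, A. Ruiz, Homogenization on parallelizable Riemannian manifolds, arXiv:2404.12434.
4. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
5. G. Griso, Interior error estimate for periodic homogenization, *Anal. Appl.* 4 (2006).
6. H. Hoppe, J. Masamune, S. Neukamm, H-compactness of elliptic operators on weighted Riemannian manifolds, arXiv:1710.09352.
7. V. Jikov, S. Kozlov, O. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
8. M. Josien, C. Raithel, Quantitative homogenization for the case of an interface between two heterogeneous media, arXiv:1912.00724.
9. F. Knöppel, K. Crane, U. Pinkall, P. Schröder, Stripe patterns on surfaces, *ACM Trans. Graph.* 34 (2015).
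10. N. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, *Ann. Scuola Norm. Sup. Pisa* 17 (1963).
11. M. Ptashnyk, Two-scale convergence for locally-periodic microstructures and homogenization of plywood structures, arXiv:1105.0349.
12. N. Senik, Homogenization for piecewise locally periodic problems on a domain, arXiv:2611.38763.
13. Z. Shen, *Periodic Homogenization of Elliptic Systems*, Birkhäuser, 2018.
14. T. Suslina, Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates, *Mathematika* 59 (2013).
15. T. Tricard et al., Procedural phasor noise, *ACM Trans. Graph.* 38 (2019).
16. V. Zhikov, S. Pastukhova, On operator estimates for some problems in homogenization theory, *Russ. J. Math. Phys.* 12 (2005).
17. J. Zhuge, Regularity of a transmission problem and periodic homogenization, arXiv:2008.06797.
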